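\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\RP{\mathbb{RP}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\begin{document}

\title[Sharp volume inequalities]{Sharp volume inequalities for Zoll families, systoles and widths of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the round metric on $\RP^n$, $n\geq 3$, is the unique metric of largest volume among those with an equidistributed Zoll family of minimal hypersurfaces of given area. The proof counts intersections of hypersurfaces. It also shows that the round conformal class has the least optimal systolic ratio in codimension one. Near the round metric we prove a sharp width inequality with no Zoll hypothesis, which implies that $\RP^n$ is locally determined by its volume and one width. In contrast, the volume and the first $n+1$ widths do not determine the round sphere.
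\end{abstract}

\maketitle

\section{Introduction}

In this paper we look for the rigidity that survives when the closed geodesics of a Zoll surface are replaced by minimal hypersurfaces. A \emph{Zoll family} on $\RP^n$ is a smooth family $\{\Sigma_\sigma\}_{\sigma\in\RP^n}$ of closed, connected, embedded, one-sided hypersurfaces for which $(x,\sigma)\mapsto T_x\Sigma_\sigma$ is a diffeomorphism from $\{(x,\sigma):x\in\Sigma_\sigma\}$ onto the bundle of tangent hyperplanes. If the hypersurfaces are minimal, they have a common area $W$.

For $n=2$ such a family forces constant curvature, by Green's theorem \cite{Gre}. Ambrozio, Marques and Neves \cite{AMN1} introduced Zoll families of minimal hypersurfaces and showed that Green's theorem fails for $n\geq3$. Further examples were found by Ambrozio and Guajardo \cite{AG}. One ingredient of the geodesic theory is missing here: the area of a Zoll surface is determined by the length of its geodesics (Weinstein \cite{Wei}). We propose to replace this identity by the inequality
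\begin{equation}\label{main}
W\geq c_n\vol(\RP^n,g)^{\frac{n-1}{n}},\qquad c_n=\frac{\area(\RP^{n-1},can)}{\vol(\RP^n,can)^{\frac{n-1}{n}}}.
\end{equation}

We call a Zoll family \emph{equidistributed} if the average of the area measures of the $\Sigma_\sigma$, with respect to some absolutely continuous probability measure in $\sigma$, is a constant multiple of $dV_g$. For geodesics this always holds, by Liouville's theorem. No condition is imposed on the distribution of the tangent hyperplanes. Throughout the paper $n\geq3$.

\begin{thmA}
If $(\RP^n,g)$ has an equidistributed Zoll family of minimal hypersurfaces of area $W$, then \eqref{main} holds. Equality holds if and only if $g$ has constant curvature and the hypersurfaces are totally geodesic.
\end{thmA}

For $n=3$, inequality \eqref{main} reads $8\vol^2\leq\pi W^3$. The closest earlier result is due to Wang \cite{Wan}. He proved that $8\varsigma^2\vol^2\leq\pi W^3$ for all Zoll families of minimal surfaces in $\RP^3$, with a factor $\varsigma\in(0,1]$ that depends on the family.

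Our argument applies well beyond Zoll metrics. Let $\sys(g)$ be the infimum of the areas of the closed embedded hypersurfaces that represent the nonzero class of $H_{n-1}(\RP^n;\mathbb Z_2)$.

\begin{thmB}
For every Riemannian metric $g$ on $\RP^n$,
$$
\sup_{\rho\in C^\infty(\RP^n)}\frac{\sys(e^{2\rho}g)}{\vol(\RP^n,e^{2\rho}g)^{\frac{n-1}{n}}}\geq c_n.
$$
\end{thmB}

The supremum equals $c_n$ for $g=can$, by Berger's extension \cite{Ber} of the argument of Pu. Hence the round class minimizes the optimal systolic ratio among all conformal classes.

The metrics for which all linear hyperplanes are minimal were classified in \cite{AMN1}. For them we need no further hypothesis.

\begin{thmC}
Every metric on $\RP^n$ with minimal hyperplanes satisfies \eqref{main}, with equality only if it has constant curvature. If $n=3$, the hyperplanes are equidistributed, and the metric is, up to scale, the unique maximizer of $\sigma_0/\vol^{2/3}$ in its conformal class.
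\end{thmC}

Here $\sigma_0$ is the least area of an embedded projective plane. For homogeneous metrics the last assertion is due to Ambrozio and Montezuma \cite{AM}.

A motivation for the study of Zoll families is to decide which metrics are determined by their min-max invariants. The volume spectrum $\{\omega_k\}$ determines the volume \cite{LMN}. It determines the round $\RP^2$ \cite{AMN2}, but not the round $S^2$ \cite{MK}. In higher dimensions, Marques, Neves and Sun \cite{MNS} proved local rigidity of flat tori under a strengthened form of isospectrality. We prove a local theorem in positive curvature. Let $\tau(g)$ be the $n$-parameter width of $(\RP^n,g)$ in the nonzero homology class (Section \ref{widths}). It satisfies $\tau(g)\leq W$ whenever $g$ has a Zoll family of area $W$.

\begin{thmD}
Every metric $g$ in a smooth neighborhood of $can$ on $\RP^n$ satisfies
$$
\tau(g)\geq c_n\vol(\RP^n,g)^{\frac{n-1}{n}}.
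$$
Every metric $g$ in a smooth neighborhood of $can$ on $S^n$ that is antipodally invariant, or has constant scalar curvature, satisfies
$$
\frac{\omega_{n+1}(S^n,g)}{\vol(S^n,g)^{\frac{n-1}{n}}}\geq\frac{\omega_{n+1}(S^n,can)}{\vol(S^n,can)^{\frac{n-1}{n}}}.
$$
In each case equality holds if and only if $g$ has constant curvature.
\end{thmD}

Thus \eqref{main} holds near the round metric without equidistribution, and the round $\RP^n$ is locally determined by $\tau$ and its volume. The round $S^n$ is locally determined by its volume spectrum within either of the two classes above. Some restriction is necessary in the second inequality:

\begin{thmE}
Every smooth neighborhood of $can$ on $S^n$ contains a metric of nonconstant curvature with the same volume and the same widths $\omega_1,\dots,\omega_{n+1}$ as $can$.
\end{thmE}

These results fall short of a complete rigidity theory in three respects. We do not prove \eqref{main} for arbitrary Zoll families far from the round one. We do not determine the equality case of Theorem B. We do not decide whether the whole volume spectrum determines the round sphere.

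\section{Intersections of hypersurfaces}\label{intersections}

Fix a metric $g$ on $\RP^n$.

\begin{definition}
A \emph{measured family} consists of a smooth fiber bundle $I\to B$ with closed fibers, a submersion $I\to\RP^n$ that embeds the fiber over each $b\in B$ as a hypersurface $\Sigma_b$ in the nonzero class of $H_{n-1}(\RP^n;\mathbb Z_2)$, and an absolutely continuous probability measure $m$ on $B$. The base may be disconnected, with different fibers over different components.
\end{definition}

A one-sided hypersurface does not bound. Hence a Zoll family, together with such a measure, is a measured family.

We regard $I$ as a hypersurface of $\RP^n\times B$. Locally it is the zero set of a function $u(x,b)$ such that $\nabla_xu$ is a unit normal $\nu_b(x)$ of $\Sigma_b$. The submersion condition means that $d_bu\neq0$. Let $\mu_x$ be the even measure on the unit sphere of $T_x\RP^n$ obtained by pushing forward $\delta(u(x,b))\,dm(b)$ under $b\mapsto\nu_b(x)$ and symmetrizing. It is defined for almost every $x$, and for every $x$ if $m$ is smooth. By the co-area formula,
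\begin{equation}\label{coarea}
\int_B\int_{\Sigma_b}\psi(x,\nu_b(x))\,dA_g\,dm(b)=\int_{\RP^n}\int\psi(x,\nu)\,d\mu_x(\nu)\,dV_g(x)
\end{equation}
for every nonnegative Borel function $\psi$ that is even in $\nu$. We call the total mass $\theta(x)$ of $\mu_x$ the \emph{density} of the family.

\begin{lem}\label{count}
For $j\leq n$ and almost every $(b_1,\dots,b_j)$, the hypersurfaces $\Sigma_{b_1},\dots,\Sigma_{b_j}$ meet transversely. Moreover
\begin{multline*}
\int_{B^n}\#(\Sigma_{b_1}\cap\dots\cap\Sigma_{b_n})\,dm^n\\
=\int_{\RP^n}\int|\nu_1\wedge\dots\wedge\nu_n|\,d\mu_x(\nu_1)\cdots d\mu_x(\nu_n)\,dV_g(x).
\end{multline*}
If $m$ is smooth, then every smooth closed curve $\gamma$ satisfies
$$
\int_B\#\gamma^{-1}(\Sigma_b)\,dm=\int\int|\langle\gamma'(t),\nu\rangle|\,d\mu_{\gamma(t)}(\nu)\,dt.
$$
\end{lem}

\begin{proof}
The set $I_j=\{(x,b_1,\dots,b_j):x\in\Sigma_{b_i}\text{ for all }i\}$ is a fiber product of submersions, hence a manifold. The regular values of its projection to $B^j$ are the transverse tuples, so the first claim is Sard's theorem.

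Locally $I_n$ is defined by equations $u_i(x,b_i)=0$. Consider the measure
$$
|\nabla_xu_1\wedge\dots\wedge\nabla_xu_n|\prod_{i=1}^n\delta(u_i(x,b_i))\,dV_g\,dm^n
$$
on $I_n$. Its mass is the left-hand side of the first identity by the area formula for $I_n\to B^n$. It is the right-hand side by the co-area formula for $I_n\to\RP^n$. The second identity follows in the same way from $|\partial_tu(\gamma(t),b)|\,\delta(u(\gamma(t),b))\,dt\,dm$.
\end{proof}

The next lemma is known in stochastic geometry, where it shows that isotropic hyperplane processes have the largest intersection density (Thomas \cite{Tho}).

\begin{lem}\label{urysohn}
Among even probability measures $\mu$ on $S^{n-1}$, the integral $\int|\nu_1\wedge\dots\wedge\nu_n|\,d\mu^n$ is maximized by the uniform measure and by no other.
\end{lem}

\begin{proof}
The integral is $n!/2^n$ times the volume of the zonoid with support function $y\mapsto\int|\langle y,\nu\rangle|\,d\mu(\nu)$. The mean width of this body does not depend on $\mu$. By Urysohn's inequality, balls are the only convex bodies of largest volume for a given mean width. Finally, a zonoid determines its even generating measure. See \cite{Sch} for these facts.
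\end{proof}

\begin{prop}\label{density}
The density of a measured family satisfies $\|\theta\|_{L^n(g)}\geq c_n$. If equality holds, then $\mu_x$ is a multiple of the uniform measure for almost every $x$, and almost every $n$-tuple of hypersurfaces has exactly one common point.
\end{prop}

\begin{proof}
The $n$-th power of the generator of $H^1(\RP^n;\mathbb Z_2)$ is nonzero, so every transverse $n$-tuple has a common point. Let $\gamma_n$ be the maximum in Lemma \ref{urysohn}. Then
$$
1\leq\int_{B^n}\#(\Sigma_{b_1}\cap\dots\cap\Sigma_{b_n})\,dm^n\leq\gamma_n\int_{\RP^n}\theta^n\,dV_g.
$$
Both inequalities are equalities for the hyperplanes of $(\RP^n,can)$ with the invariant measure. In that case $\theta=\area(\RP^{n-1})/\vol(\RP^n)$, which gives $\gamma_n=c_n^{-n}$. The last statement follows from Lemma \ref{urysohn}.
\end{proof}

\section{The area functional}

In this section and the next we work on $S^n$. Norms, traces and derivatives refer to $can$, and $\avg$ denotes the average for the invariant measure. We put $w=\area(S^{n-1},can)$ and $V=\vol(S^n,can)$.

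\subsection{Graphs over equators}
For $v\in S^n$ let $\Sigma_v=S^n\cap v^\perp$. The graph of a small function $\phi$ on $\Sigma_v$ is
$$
\Sigma_v(\phi)=\{\cos\phi(x)\,x+\sin\phi(x)\,v:x\in\Sigma_v\}.
$$
Let $J_v=-\Delta_{\Sigma_v}-(n-1)$. For a symmetric two-tensor $h$, with restriction $h_\Sigma$ to $T\Sigma_v$, define
\begin{gather*}
F_v(h)=\frac12\int_{\Sigma_v}\tr h_\Sigma,\qquad G_v(h)=\int_{\Sigma_v}\Big(\frac18(\tr h_\Sigma)^2-\frac14|h_\Sigma|^2\Big),\\
D_vh=-(\dv h)(v)+\frac12d(\tr h)(v)+\frac12(\nabla_vh)(v,v).
\end{gather*}
The function $D_vh$ is the derivative of the mean curvature of $\Sigma_v$ in the direction $h$. Taylor expansion gives
\begin{multline}\label{taylor}
\area(\Sigma_v(\phi),can+h)=w+F_v(h)+G_v(h)\\
+\int_{\Sigma_v}\Big(\phi\,D_vh+\frac12\phi\,J_v\phi\Big)+O\big((\|h\|_{C^2}+\|\phi\|_{C^1})^3\big).
\end{multline}
We have $\avg_vF_v(h)=\frac{n-1}{2n}\,w\avg\tr h$. Expanding the volume form, we obtain
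\begin{equation}\label{volume}
\frac1w\avg_vF_v(h)=\frac{n-1}{n}\Big(\frac{\vol(can+h)}{V}-1\Big)+U(h)+O(\|h\|_{C^0}^3),
\end{equation}
where
$$
U(h)=\frac{n-1}{n}\avg\Big(\frac14|h|^2-\frac18(\tr h)^2\Big).
$$

\subsection{A lower bound for the widths}\label{widths}
The map $E\mapsto\partial E$ is a double cover of the space of modulo two cycles by the space of sets of finite perimeter. A continuous family of cycles is a \emph{$j$-sweepout} if the class $\lambda\in H^1(\,\cdot\,;\mathbb Z_2)$ of the induced cover of the parameter space satisfies $\lambda^j\neq0$. The width $\omega_j$ is the infimum, over $j$-sweepouts, of the supremum of the area; see \cite{LMN,AMN2}. Recall that $\omega_1(can)=\dots=\omega_{n+1}(can)=w$.

Cycles in the nonzero class of $\RP^n$ lift to boundaries of sets with $-E=S^n\setminus E$. For a metric $g$ on $\RP^n$, we define $2\tau(g)$ as the min-max value of the lifted metric over $n$-sweepouts by boundaries of such sets. A Zoll family lifts to a sweepout of this kind. Indeed, rotating a tangent hyperplane through the angle $\pi$ exchanges the two sides, so $\lambda$ generates $H^1(\RP^n;\mathbb Z_2)$. Hence $\tau(g)\leq W$.

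For $v\in S^n$ define
$$
M_v(E)=\Big(\vol(E,can)-\frac V2,\ \int_E(x-\langle x,v\rangle v)\,dV_{can}\Big)\in\R\times v^\perp.
$$
The isoperimetric profile $\mathcal I$ of $can$ is smooth near $V/2$, with $\mathcal I(V/2)=w$ and $\mathcal I'(V/2)=0$. We can therefore fix $\Lambda>(n-1)/w$ such that $\mathcal I(t)+\Lambda(t-V/2)^2>w$ for all $t\neq V/2$. Set
$$
\mathcal A_g(v)=\min_E\big\{\area(\partial E,g)+\Lambda|M_v(E)|^2\big\}.
$$
The minimum is taken over all sets of finite perimeter, and is attained by compactness.

\begin{lem}\label{borsuk}
We have $\omega_{n+1}(S^n,g)\geq\sup_v\mathcal A_g(v)$. If $g$ is antipodally invariant, then also $2\tau(g)\geq\sup_v\mathcal A_g(v)$.
\end{lem}

\begin{proof}
The map $M_v$ is continuous and changes sign when $E$ is replaced by its complement. Over a sweepout it defines a section of the sum of $n+1$ copies of the line bundle with class $\lambda$. This section has a zero if $\lambda^{n+1}\neq0$, and at a zero the area is at least $\mathcal A_g(v)$. When $-E=S^n\setminus E$ the first component of $M_v$ vanishes, so $\lambda^n\neq0$ is enough.
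\end{proof}

Define
$$
J_{v,\Lambda}\phi=J_v\phi+2\Lambda\Big(\int_{\Sigma_v}\phi+\Big\langle x,\int_{\Sigma_v}\phi(y)\,y\,dy\Big\rangle\Big).
$$
This operator is positive definite. It agrees with $J_v$ on spherical harmonics of degree at least two.

\begin{prop}\label{expansion}
If $g=can+h$ with $\|h\|_{C^2}$ small, then, uniformly in $v$,
$$
\mathcal A_g(v)\geq w+F_v(h)+G_v(h)-\frac12\langle J_{v,\Lambda}^{-1}D_vh,D_vh\rangle_{L^2}-C\|h\|_{C^2}^3.
$$
\end{prop}

\begin{proof}
We reduce to graphs by penalization, in the manner of White \cite{Whi}. By rotating $h$ we may keep $v$ fixed. For $h=0$, the isoperimetric inequality and the choice of $\Lambda$ show that the only minimizers are the two hemispheres bounded by $\Sigma_v$. Hence, as $h\to0$, minimizers converge in $L^1$ to one of them, after passing to complements if necessary.

The penalty is Lipschitz for the $L^1$ distance. So a minimizer $E$ satisfies
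$$
\area(\partial E,g)\leq\area(\partial E',g)+C\vol(E\triangle E')
$$
for all $E'$, with $C$ uniform. Sets with this property that converge in $L^1$ to a smooth set have boundaries that converge as $C^{1,\alpha}$ graphs \cite{Alm,Bom}. Thus $\partial E=\Sigma_v(\phi)$ with $\phi$ small in $C^{1,\alpha}$, and
$$
\pm M_v(E)=\int_{\Sigma_v}\int_0^{\phi(x)}(1,\cos t\ x)\cos^{n-1}t\,dt\,dx.
$$
By the Euler-Lagrange equation and Schauder estimates, $\phi$ is small in $C^{2,\alpha}$. The linearization of that equation at $(h,\phi)=(0,0)$ in the variable $\phi$ is $J_{v,\Lambda}$. Therefore
$$
\|J_{v,\Lambda}\phi\|_{C^{0,\alpha}}\leq C\big(\|h\|_{C^2}+\|\phi\|_{C^{2,\alpha}}^2\big),
$$
and so $\|\phi\|_{C^{2,\alpha}}\leq C\|h\|_{C^2}$. Up to a cubic error, adding the penalty to \eqref{taylor} replaces $J_v$ by $J_{v,\Lambda}$. The proposition follows by completing the square.
\end{proof}

\section{The averaged second variation}

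Consider the quadratic form
$$
\mathcal D_\Lambda(h)=U(h)+\frac1w\avg_v\Big(G_v(h)-\frac12\langle J_{v,\Lambda}^{-1}D_vh,D_vh\rangle_{L^2}\Big),
$$
which is continuous for the $C^2$ norm. If every $D_vh$ is orthogonal to the linear functions, we define $\mathcal D_0(h)$ by the same formula with $J_v^{-1}$ in place of $J_{v,\Lambda}^{-1}$.

\begin{prop}\label{tt}
If $\tr k=0$ and $\dv k=0$, then $F_v(k)=0$ for all $v$, and
$$
\mathcal D_\Lambda(k)=\mathcal D_0(k)\geq\frac{2n+1}{4n(n+1)(n+2)}\avg|k|^2.
$$
\end{prop}

\begin{proof}
Let $Y$ be the vector field on $\Sigma_v$ dual to the restriction of $k(v,\cdot)$. The equator is totally geodesic, so $\dv k=0$ gives $D_vk=-\frac12\dv_{\Sigma_v}Y$.

If $Z$ is the gradient of a linear function on $S^n$, then $\nabla Z$ is a multiple of the identity and $k(Z,\cdot)$ is divergence-free. Hence $\int_{\Sigma_v}k(Z,v)=0$. The function $\langle\cdot,v\rangle$ gives $F_v(k)=0$, as observed in \cite{AMN1}. The functions $\langle\cdot,y\rangle$ with $y\perp v$ show that $\dv Y$ is orthogonal to the linear functions. It is also orthogonal to the constants, so $\mathcal D_\Lambda(k)=\mathcal D_0(k)$.

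The remaining eigenvalues of $-\Delta_{\Sigma_v}$ are at least $2n$. Consequently
$$
\langle J_v^{-1}\dv Y,\dv Y\rangle\leq\frac{2n}{n+1}\langle(-\Delta)^{-1}\dv Y,\dv Y\rangle\leq\frac{2n}{n+1}\int_{\Sigma_v}|Y|^2.
$$
The integrand of $G_v(k)$ is $-\frac14|k|^2+\frac12|k(v,\cdot)|^2-\frac18k(v,v)^2$. At a fixed point, the averages of $|k(v,\cdot)|^2$, $k(v,v)^2$ and $|Y|^2$ over unit vectors $v$ are
$$
\frac{|k|^2}{n},\qquad\frac{2|k|^2}{n(n+2)},\qquad\frac{|k|^2}{n+2}.
$$
Thus $\mathcal D_0(k)$ is at least $\avg|k|^2$ times
$$
\frac{n-1}{4n}-\frac14+\frac1{2n}-\frac1{4n(n+2)}-\frac{n}{4(n+1)(n+2)},
$$
which is the stated constant.
\end{proof}

\begin{prop}\label{cubic}
If $f\neq0$ is a spherical harmonic of degree three, then $\mathcal D_0(2f\,can)<0$.
\end{prop}

\begin{proof}
We have $D_v(2f\,can)=(n-1)\partial_vf$, and
$$
\mathcal D_0(2f\,can)=-\frac{n-1}{2}\avg f^2-\frac{(n-1)^2}{2w}\avg_v\langle J_v^{-1}\partial_vf,\partial_vf\rangle_{L^2}.
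$$
On $\Sigma_v$ the function $\partial_vf$ is the sum of a constant and a harmonic of degree two. By the Funk-Hecke formula, the mean of $f$ over $\{\langle x,v\rangle=t\}$ is $\frac1n((n+3)t^3-3t)f(v)$. So the constant is $-\frac3nf(v)$. The part of degree two is nonzero for some $v$, because
$$
\avg(\partial_vf)^2=\frac{3(n+2)}{n}\avg f^2>\frac9{n^2}\avg f^2.
$$
Since $J_v$ is positive in degree two and equals $-(n-1)$ on constants,
$$
\mathcal D_0(2f\,can)<-\frac{n-1}{2}\Big(1-\frac9{n^2}\Big)\avg f^2\leq0.
$$
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem A}
Equidistribution means that the density is constant. By \eqref{coarea} it equals $W/\vol(g)$. Proposition \ref{density} then gives \eqref{main}.

Suppose that equality holds. By Proposition \ref{density} and \eqref{coarea}, the Gauss map sends $dA_g\,dm$ to a constant multiple of the Liouville measure on the bundle of tangent hyperplanes. The Gauss map is a diffeomorphism. So $m$ is smooth and positive, and $\mu_x$ is the same multiple of the uniform measure for every $x$. By Lemma \ref{count}, there is $L>0$ such that
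$$
\operatorname{length}(\gamma)=L\int\#\gamma^{-1}(\Sigma_\sigma)\,dm(\sigma)
$$
for all smooth closed curves. A noncontractible curve meets every $\Sigma_\sigma$, and therefore has length at least $L$.

For almost every $(n-1)$-tuple, the intersection $\Gamma=\Sigma_{\sigma_1}\cap\dots\cap\Sigma_{\sigma_{n-1}}$ is transverse and meets almost every $\Sigma_\sigma$ exactly once. Hence $\Gamma$ has total length $L$. It is nonzero in homology modulo two, so one of its components is noncontractible. Thus $\Gamma$ is a single shortest noncontractible curve, and in particular a geodesic. Transverse intersections vary smoothly with the tuple. By continuity, the intersection of any $n-1$ members of the family is a geodesic near each point where it is transverse.

Let $x\in\Sigma_\sigma$ and let $e\in T_x\Sigma_\sigma$ be a unit vector. The Zoll property provides $n-1$ members through $x$, one of them $\Sigma_\sigma$, whose normals at $x$ form a basis of $e^\perp$. Near $x$ they intersect in a geodesic tangent to $e$ and contained in $\Sigma_\sigma$. Therefore every $\Sigma_\sigma$ is totally geodesic. The Codazzi equation now gives $Rm(X,Y,Z,\nu)=0$ for every $\nu$ and all $X,Y,Z\perp\nu$. Since $n\geq3$, the theorems of Cartan and Schur imply that $g$ has constant curvature. The converse is the definition of $c_n$. \qed

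\subsection{Proof of Theorem B}
We use the duality between weights and measures on hypersurfaces that underlies the theory of extremal length \cite{Fug}.

Let $\Sigma$ be a closed embedded hypersurface in the nonzero class, and let $\chi$ be a smooth probability measure on $SO(n+1)$. The rotated hypersurfaces $R\Sigma$ form a measured family, with bounded density $\theta_{\Sigma,\chi}$ relative to $g$. A finite convex combination of such densities is the density of a disjoint union of families. By Proposition \ref{density}, the convex set of these combinations misses the open ball of radius $c_n$ in $L^n(g)$.

The Hahn-Banach theorem yields a Borel function $f$ with $\|f\|_{L^{n/(n-1)}(g)}=1$ and $\int f\,\theta_{\Sigma,\chi}\,dV_g\geq c_n$ for all $\Sigma$ and $\chi$. We may replace $f$ by $|f|$. Then \eqref{coarea} gives
$$
\int\Big(\int_{R\Sigma}f\,dA_g\Big)d\chi(R)\geq c_n\quad\text{for all $\Sigma$ and $\chi$}.
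$$
Given $\varepsilon>0$, choose $\chi$ supported on rotations that are $(1+\varepsilon)$-bi-Lipschitz for $g$. The function
$$
f_\varepsilon(x)=\varepsilon+\int f(Rx)\,d\chi(R)
$$
is smooth and positive. By a change of variables, $\int_\Sigma f_\varepsilon\,dA_g\geq(1+\varepsilon)^{1-n}c_n$ for every $\Sigma$. By Minkowski's inequality,
$$
\|f_\varepsilon\|_{L^{n/(n-1)}(g)}\leq(1+\varepsilon)^{n-1}+\varepsilon\vol(g)^{\frac{n-1}{n}}.
$$
For the metric $f_\varepsilon^{2/(n-1)}g$, the first estimate bounds $\sys$ from below and the second bounds $\vol^{(n-1)/n}$ from above. Let $\varepsilon\to0$. \qed

\subsection{Proof of Theorem C}
Lift $g$ to $S^n$. By \cite[Section 9]{AMN1}, the metrics with minimal equators are exactly those of the form
$$
g=f^2k,\qquad f=d^{\frac2{n-1}},\qquad d(x)=(\det k_x)^{-1/2},
$$
where $k$ is a positive definite Killing symmetric two-tensor of $can$. The Killing condition says that $k(\gamma',\gamma')$ has a constant value $s(\ell)$ along each great circle $\ell$ parametrized with unit speed. Relative to $can$, the volume density of $g$ is $f^{(n+1)/2}=fd$. Its area density on the hyperplane with unit normal $\nu$ is $d\,|k^{-1/2}\nu|$.

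On the unit sphere of $T_xS^n$, the substitution $e=k^{-1/2}\nu/|k^{-1/2}\nu|$ has Jacobian $d\,|k^{-1/2}\nu|^{-n}$. Hence
$$
\avg_ek(e,e)^{-\frac n2}=d,\qquad\avg_ek(e,e)^{-\frac{n+1}2}=d\avg_\nu|k^{-1/2}\nu|.
$$
Let $\mathbf a$ be the common area of the equators divided by $w$, and let $\mathbf v=\vol(S^n,g)/V$. Write $Xf(\ell)$ for the mean of $f$ on $\ell$. Averaging over the unit tangent bundle, we get
$$
\mathbf a=\avg_\ell s^{-\frac{n+1}2},\qquad\mathbf v=\avg f^{\frac{n+1}2}=\avg_\ell\big(s^{-\frac n2}Xf\big).
$$

We apply the inequality of Busemann-Straus and Grinberg \cite{BS,Gri} to the two-dimensional central sections of the star body with radial function $f^{1/2}$. It states that
$$
\avg_\ell(Xf)^{n+1}\leq\big(\avg f^{\frac{n+1}2}\big)^2,
$$
with equality only if $f=1/Q$ for a positive definite quadratic form $Q$. See \cite{Gar} for nonconvex bodies and for the equality case. H\"older's inequality now gives $\mathbf v\leq\mathbf a^{n/(n+1)}\mathbf v^{2/(n+1)}$. That is, $\mathbf v^{n-1}\leq\mathbf a^n$, which is \eqref{main}.

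If equality holds, then $f=1/Q$ and $s$ is a constant multiple of $(Xf)^{-2}=\det(Q|_{\operatorname{span}\ell})$. So
$$
g_x(e,e)=c\,\frac{Q(x)Q(e)-Q(x,e)^2}{Q(x)^2}.
$$
This is the pullback of $c\cdot can$ by $x\mapsto Q^{1/2}x/|Q^{1/2}x|$.

Now let $n=3$. Since $k$ is a linear combination of symmetric products of Killing fields (see \cite{AMN1}), there is a quadratic form $S$ on $\Lambda^2\R^4$ with $k_x(e,e)=S(x\wedge e)$. Using the Hodge star, define another positive definite Killing tensor by $k^*_v(e,e)=S(*(v\wedge e))$. For $x\perp v$, the restrictions of $k_x$ and $k_v^*$ to the plane $\{x,v\}^\perp$ differ by a rotation through a right angle. They therefore have the same determinant $q(x,v)^2$.

The area density of $g$ on $\Sigma_v$ is $q(x,v)/\det k_x$, and its volume density is $1/\det k_x$. The metric associated with $k^*$ also has minimal equators, so their area
$$
W^*=\int_{v\in\Sigma_x}\frac{q(x,v)}{\det k_v^*}\,dv
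$$
does not depend on $x$. By Fubini's theorem, every continuous $\psi$ satisfies
$$
\int_{S^3}\Big(\int_{\Sigma_v}\psi\,dA_g\Big)\frac{dv}{\det k_v^*}=W^*\int_{S^3}\psi\,dV_g.
$$
This proves equidistribution. Let $m$ be the corresponding probability measure on the planes of $\RP^3$. For a Zoll metric on $\RP^3$ one has $\sigma_0(g)=W$ \cite{Mar,Wan}. Hence
\begin{align*}
\sigma_0(e^{2\rho}g)&\leq\int\area(\Sigma_\sigma,e^{2\rho}g)\,dm(\sigma)=\frac{W}{\vol(g)}\int e^{2\rho}\,dV_g\\
&\leq\sigma_0(g)\Big(\frac{\vol(e^{2\rho}g)}{\vol(g)}\Big)^{2/3},
\end{align*}
and the last inequality is strict unless $\rho$ is constant. \qed

\subsection{Proof of Theorem D}
Let $g$ be a metric on $S^n$ close to $can$ that is antipodally invariant or has constant scalar curvature. Scale it so that $\vol(g)=V$. We have $\omega_{n+1}(can)=2\tau(can)=w$. By Lemma \ref{borsuk}, it suffices to show that $g$ is isometric to $can$ when $\omega_{n+1}(g)\leq w$, or when $g$ is invariant and $2\tau(g)\leq w$.

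These conditions are preserved by diffeomorphisms. By Ebin's slice theorem \cite{Ebi}, applied on $\RP^n$ in the invariant case, we may assume that $g=can+h$ with $\dv h=0$ and $h$ small in the smooth topology. Lemma \ref{borsuk} gives
\begin{equation}\label{assumption}
\mathcal A_g(v)\leq w\quad\text{for all }v\in S^n.
\end{equation}
We show that $\varepsilon=\|h\|_{L^2}$ vanishes. The loss of derivatives is absorbed by interpolation, as in the local rigidity argument of Guillarmou and Lefeuvre \cite{GL}. Fix $N$ so large that
\begin{equation}\label{interp}
\|u\|_{C^n}\leq C\|u\|_{L^1}^{9/10}\|u\|_{H^N}^{1/10}
\end{equation}
for all smooth functions and two-tensors $u$ on $S^n$, and assume $\|h\|_{H^N}\leq1$. Then $\|h\|_{C^2}\leq C\varepsilon^{9/10}$.

Decompose $h=f\,can+\mathcal L_Zcan+k$, with $k$ traceless and divergence-free \cite[Lemma 4.57]{Bes}. A linear function times $can$ is a Lie derivative of $can$, so we may take $f$ orthogonal to the linear functions. The derivative of the scalar curvature is
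$$
R'(h)=-(n-1)(\Delta f+nf).
$$
Hence $f$ is determined by $h$, is even if $h$ is invariant, and satisfies $\|f\|_{H^N}\leq C$. The tensor $h-k$ is divergence-free and differs from $f\,can$ by a Lie derivative. It is therefore the orthogonal projection of $f\,can$ onto the divergence-free tensors. This projection is bounded on $L^2$ and on $H^N$, so
\begin{equation}\label{projection}
\|h-k\|_{L^2}\leq C\|f\|_{L^2},\qquad\|h-k\|_{H^N}\leq C.
\end{equation}

\medskip
\noindent\textbf{Claim.} $\|f\|_{L^2}\leq C\varepsilon^{8/5}$.
\medskip

Equators are minimal, so $F_v$ vanishes on Lie derivatives. By Proposition \ref{tt}, $F_v(h)=\frac{n-1}2\mathcal Ff(v)$, where $\mathcal Ff(v)=\int_{\Sigma_v}f$ is the Funk transform. By \eqref{volume},
$$
|\avg\mathcal Ff|=w\,|\avg f|\leq C\varepsilon^2.
$$

Suppose that $g$ is invariant. Proposition \ref{expansion} and \eqref{assumption} give $\mathcal Ff\leq C\varepsilon^{9/5}$ everywhere. Together with the bound on the mean, this yields $\|\mathcal Ff\|_{L^1}\leq C\varepsilon^{9/5}$. On even functions $\mathcal F$ is an isomorphism from $H^j$ to $H^{j+(n-1)/2}$ for every integer $j\geq0$ \cite[Lemma A.1]{AMN1}. Therefore \eqref{interp} gives
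$$
\|f\|_{L^2}\leq C\|\mathcal Ff\|_{C^n}\leq C\varepsilon^{81/50}.
$$

Suppose instead that the scalar curvature is constant. Then $\Delta f+nf$ differs from a constant by $O(\|h\|_{C^2}^2)$. Hence $\|f-\avg f\|_{L^2}\leq C\varepsilon^{9/5}$. The claim follows in both cases.

\medskip
By \eqref{interp}, \eqref{projection} and the claim, $\|h-k\|_{C^2}\leq C\varepsilon^{7/5}$. Thus
$$
|\mathcal D_\Lambda(h)-\mathcal D_\Lambda(k)|\leq C\varepsilon^{23/10},\qquad\|k\|_{L^2}\geq\varepsilon-C\varepsilon^{8/5}.
$$
Average Proposition \ref{expansion} over $v$, and use \eqref{volume}, \eqref{assumption} and Proposition \ref{tt}. For a constant $c>0$ that depends only on $n$, we obtain
$$
0\geq\frac1w\avg_v\mathcal A_g(v)-1\geq\mathcal D_\Lambda(h)-C\varepsilon^{27/10}\geq c\,\varepsilon^2-C\varepsilon^{23/10}.
$$
In a sufficiently small neighborhood of $can$ this forces $\varepsilon=0$. \qed

\subsection{Proof of Theorem E}
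Choose a nonzero spherical harmonic $f$ of degree three and a nonzero traceless divergence-free tensor $k$. The latter exists because $n\geq3$. For $s\in[0,\pi/2]$ put
$$
h_s=2\cos s\ f\,can+\sin s\ k.
$$
Theorem E of \cite{AMN1} and its proof provide, for small $t$, metrics $g_{s,t}=can+th_s+O(t^2)$ and functions $\Phi_{s,t}(x,v)=O(t)$ on the unit tangent bundle. They depend smoothly on $(s,t)$ and have the following properties. The function $\Phi_{s,t}$ is odd in $v$, and each $\Phi_{s,t}(\cdot,v)$ is orthogonal to the linear functions on $\Sigma_v$. Each graph $\Sigma_v(\Phi_{s,t}(\cdot,v))$ is minimal for $g_{s,t}$ and has area $w$.

By minimality, $\phi=\partial_t\Phi_{s,t}(\cdot,v)|_{t=0}$ solves $J_v\phi=-D_vh_s$. Insert this in \eqref{taylor}, average over $v$ and use \eqref{volume}. The result is
$$
\frac{n-1}{n}\Big(\frac{\vol(g_{s,t})}{V}-1\Big)=-t^2\mathcal D_0(h_s)+O(t^3).
$$
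For small $t>0$, Propositions \ref{cubic} and \ref{tt} show that the volume is greater than $V$ at $s=0$ and less than $V$ at $s=\pi/2$. Choose $s=s(t)$ such that $g=g_{s,t}$ has volume $V$, and let $\Phi=\Phi_{s,t}$.

If $g$ had constant curvature, its volume would force $Ric(g)=(n-1)g$. The derivative of $Ric(g)-(n-1)g$ at $can$ in the direction $h_s$ is nonzero for every $s$. Indeed, its trace is $-2(n-1)\cos s\,(\Delta f+nf)$, and for $s=\pi/2$ it equals $\frac12(\nabla^*\nabla k+2k)$. By compactness in $s$, the curvature of $g$ is not constant when $t>0$ is small.

It remains to compute the widths. Let $\zeta$ be an even cutoff function, equal to one near $0$ and supported in $(-\pi/4,\pi/4)$. For $|r|\leq\pi/2$ consider the graph over $\Sigma_v$ of $r+\zeta(r)\Phi(\cdot,v)$. These cycles are unchanged under $(v,r)\mapsto(-v,-r)$ and vanish for $|r|=\pi/2$. They form an $(n+1)$-sweepout parametrized by $\RP^{n+1}$, since scaling $\Phi$ to zero deforms it to the standard one. Their area is $C^2$-close to $w\cos^{n-1}r$ for $|r|\leq\pi/4$, and uniformly close for all $r$. By minimality it has a critical point at $r=0$, with value $w$. This is therefore its maximum, and $\omega_{n+1}(g)\leq w$.

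By Almgren-Pitts theory, $\omega_1(g)$ is the mass of a stationary integral varifold. As $t\to0$, these varifolds subconverge to a stationary integral varifold of mass $w$ in $(S^n,can)$. The cone over the limit has density one, so the limit is an equator. By Allard's theorem \cite{All}, for small $t$ the varifold is a smooth minimal hypersurface close to an equator.

By the implicit function theorem we can choose this equator $\Sigma_v$ so that the hypersurface is the graph of a small function orthogonal to the linear functions. On that subspace $J_v$ is invertible. Hence the projection of the minimal surface equation to it has only one small solution, which must be $\Phi(\cdot,v)$. It follows that $\omega_1(g)=w$, and so $\omega_1(g)=\dots=\omega_{n+1}(g)=w$. \qed

\end{document}
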